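\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\GK}{{\rm GKdim}}

\begin{document}
\begin{center}
{\bf \large A short proof of Bell's theorem on division algebras\\ of Gelfand-Kirillov transcendence degree $2$}\\
\vspace{7 mm}
\centerline{AMS Subject Classification: 16P90}
\centerline{Keywords: division algebras, GK dimension, isoperimetric inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bell proved that if $A$ is a finitely generated domain of GK dimension less than $3$, then its quotient division algebra has finite left dimension over every division subalgebra of GK dimension at least $2$. We give a short proof that needs only linear algebra and the Ore condition. The theorem is read off from one isoperimetric inequality, which holds for every finite dimensional subspace.
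\end{abstract}

\section{Introduction}
We work over an arbitrary field $K$. A \emph{subframe} of an algebra $A$ is a finite dimensional subspace containing $1$. The \emph{Gelfand-Kirillov dimension} of $A$ is
\[ \GK(A)\ =\ \sup_V\ \limsup_{n\to\infty}\frac{\log\dim V^n}{\log n},\]
where $V$ runs over the subframes of $A$. A domain $A$ of finite GK dimension satisfies the Ore conditions \cite[Chapter 4]{KL}, so it has a division algebra of fractions $Q(A)$.

Subalgebras of $Q(A)$ can grow much faster than $A$. In characteristic zero, for instance, the fractions of the Weyl algebra contain a free algebra on two generators \cite{ML}. Zhang \cite[Conjecture 8.4]{Z} predicted that the growth of $A$ nevertheless limits chains of division subalgebras.

\begin{conj}\label{conj}
Let $A$ be a finitely generated domain of finite GK dimension, and let
\[ K=D_0\subseteq D_1\subseteq\cdots\subseteq D_m\subseteq Q(A)\]
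be finitely generated division algebras, each of infinite left dimension over its predecessor. Then $m\le\GK(A)$.
\end{conj}

Our purpose is to give a simpler proof of the following results of Bell \cite[Theorems 1.2--1.4]{B1}.

\begin{thm}\label{thm:chain}
If $\GK(A)<3$, then every chain as in Conjecture \ref{conj} has $m\le 2$.
\end{thm}

This follows from a stronger statement, which is the main theorem.

\begin{thm}\label{thm:main}
Let $A$ be a finitely generated domain with $\GK(A)<3$, and let $D$ be a division subalgebra of $Q(A)$ with $\GK(D)\ge 2$. Then $Q(A)$ has finite left dimension over $D$.
\end{thm}

Over an algebraically closed field it has the following consequence.

\begin{thm}\label{thm:closed}
Let $K$ be algebraically closed, and let $A$ be a finitely generated domain with $\GK(A)<3$. Every division subalgebra over which $Q(A)$ has infinite left dimension is commutative. If $Q(A)$ has a subfield of transcendence degree at least $2$ over $K$, then $Q(A)$ is finite dimensional over its centre.
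\end{thm}

Bell's proof builds on the work of Smoktunowicz on the Artin-Stafford gap conjecture \cite{Sm1,Sm2}. It rests on a lemma of hers, quoted without proof in \cite[Lemma 2.2]{B1}, which supplies two sequences in $D$ whose products $a_1\cdots a_ib_j\cdots b_1$ are linearly independent. A growth estimate then selects radii $n$ at which $V^n$ has small boundary, and at these radii denominators are cleared on both sides. Bell later related the lower transcendence degree of $D$ to the growth of $A$ \cite{B2}. That result does not by itself give Theorem \ref{thm:main}, whose hypothesis concerns the GK dimension of $D$.

The proof below does not use the independence lemma and selects no radii. It needs only one sequence, with denominators on one side. Its content is the following inequality.

\begin{thm}\label{thm:iso}
Let $Q$ be a division algebra, generated as a division algebra by a subframe $V$, and let $D$ be a division subalgebra over which $Q$ has infinite left dimension. Let $S$ be a subframe of $D$ such that $\dim S^m$ is not $O(m)$, and write $\partial W=\dim SW-\dim W$. Then
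\[ \partial W\cdot\partial(WV^\ell)\ \ge\ (\ell+1)\dim W\]
for every finite dimensional subspace $W$ of $Q$ and every $\ell\ge 0$.
\end{thm}

The idea is that a subspace $W$ with small boundary contains a long path $u,\ b_1u,\ b_2b_1u,\ldots$ with the $b_i$ generic in $S$. Then $WV^\ell$ contains $\ell+1$ copies of this path that are independent over $D$, and every point of every copy contributes a dimension to the boundary of $WV^\ell$.

Several ingredients come from earlier work. The generic products $b_j\cdots b_1$, and the use of a dimension count to find a common denominator for them, come from Smoktunowicz's method as presented in \cite[Lemmas 2.1 and 2.2]{B1}. Lemma \ref{lem:rank} is a form of \cite[Remark 1]{B1}. Lemma \ref{lem:flag} is in the spirit of Bergman's gap theorem \cite[Chapter 2]{KL}. We know Smoktunowicz's lemma only as Bell quotes it, and Lemma \ref{lem:flag} may be implicit in her proof. Bounding a boundary by means of leading terms goes back to Zhang \cite[Theorem 2.4]{Z}; see also \cite{DA}. The deductions of Theorems \ref{thm:chain} and \ref{thm:closed} from Theorem \ref{thm:main} follow Bell.

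Section 2 contains all the proofs, and Section 3 records two by-products.

\section{Boundaries in quotient division algebras}
We need three lemmas. The first finds elements that are independent over $D$.

\begin{lem}\label{lem:rank}
Let a subframe $V$ generate $Q$ as a division algebra, and let $Q$ have infinite left dimension over a division subalgebra $D$. For each nonzero $u\in Q$ and each $\ell\ge0$, there are $v_0,\ldots,v_\ell\in V^\ell$ such that $uv_0,\ldots,uv_\ell$ are left independent over $D$.
\end{lem}
\noindent{\bf Proof.} It suffices to show that the finite dimensional left $D$-spaces $DuV^i$ increase strictly. Suppose that $M=DuV^i=DuV^{i+1}$. The subalgebra $\{x\in Q: Mx\subseteq M\}$ contains $V$. It is closed under inversion, since an injective $D$-linear map $M\to M$ is onto. It is therefore all of $Q$. This forces $M=Q$, a contradiction. \qed

\vskip 2mm
Now let $Q,V,D,S$ be as in Theorem \ref{thm:iso}, and let $s_1,\ldots,s_d$ be a basis of $S$. Let $L=K(t)$, where $t$ stands for a family of commuting indeterminates $t_{ih}$ with $i\ge1$ and $1\le h\le d$. For a subspace $X$ of $Q$ we write $X_L=X\otimes_KL$, so that $\dim_LX_L=\dim_KX$. Put
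\[ R_m=(S^m)_L\quad(m\ge0),\qquad R_{-1}=0,\qquad R=\bigcup_m R_m,\]
and
\[ b_i=\sum_{h=1}^d t_{ih}s_h,\qquad B_j=b_j\cdots b_1,\qquad B_0=1.\]
We use two properties of the elements $b_i$.
\begin{enumerate}
\item[(a)] Any $d$ of them span $R_1$ over $L$, because the determinant of a matrix of distinct indeterminates is nonzero.
\item[(b)] Every permutation of them is induced by a permutation of the indeterminates. This gives a semilinear ring automorphism of $R$ that preserves each $R_m$.
\end{enumerate}
For $m\ge0$ and $0\le j\le m+1$, set
\[ F_{m,j}\ =\ R_{m-j}B_j+R_{m-1}.\]

\begin{lem}\label{lem:flag}
For every $m\ge0$, all the inclusions in
\[ R_m=F_{m,0}\ \supseteq\ F_{m,1}\ \supseteq\ \cdots\ \supseteq\ F_{m,m+1}=R_{m-1}\]
are strict.
\end{lem}
\noindent{\bf Proof.} We work in the graded algebra $\bigoplus G_m$, where $G_m=R_m/R_{m-1}$ and $G_{-1}=0$, and regard each $b_i$ as an element of $G_1$. If some inclusion is an equality, then $G_pB_q=G_{p-1}B_{q+1}$ for some $p,q\ge0$. By (b) we may replace $b_1,\ldots,b_{q+1}$ in this equation by $b_{r+1},\ldots,b_{r+q+1}$. Multiplying on the right by $B_r$ then gives
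\[ G_pB_{q+r}=G_{p-1}B_{q+r+1}\qquad\text{for all } r\ge0.\]
Since $G_{p+i}=G_iG_p$, it follows for every $n\ge0$ that
\[ G_{p+n}B_q\ \subseteq\ G_{p+n-1}B_{q+1}\ \subseteq\ \cdots\ \subseteq\ G_{p-1}B_{q+n+1}.\]
Thus $\dim G_{p+n}w\le\dim G_{p-1}$ for $w=B_q$, and so, by (b), whenever $w$ is a product of $q$ distinct $b_i$. By (a), $G_q$ is spanned by $d^q$ such products: let the $q$ factors range over disjoint sets of $d$ of the $b_i$. Hence $\dim G_{p+n+q}\le d^q\dim G_{p-1}$ for all $n$. This gives $\dim S^m=O(m)$, contrary to hypothesis. \qed

\vskip 2mm
The last lemma counts the places at which multiplication by $S$ leaves a subspace.

\begin{lem}\label{lem:exit}
Let $c_0,\ldots,c_\ell\in Q_L$ be left independent over $R$. If a finite dimensional $L$-subspace $U$ of $Q_L$ contains $B_jc_k$ for all $0\le j\le n$ and $0\le k\le\ell$, then
\[\dim (R_1U/U)\ \ge\ (n+1)(\ell+1).\]
\end{lem}
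\noindent{\bf Proof.} Put $E_{m,j,k}=F_{m,j}c_k+\sum_{h<k}Rc_h$. For $0\le j\le m$, call the pair $E_{m,j,k}\supseteq E_{m,j+1,k}$ the \emph{layer} $(m,j,k)$, and call its two members the \emph{top} and the \emph{bottom}. These differ, by Lemma \ref{lem:flag} and the independence of the $c_k$. Order the layers by increasing $k$, then increasing $m$, then decreasing $j$. The top of each layer then lies in the bottom of every later one.

Say that a subspace $X$ \emph{fills} a layer if top $\subseteq X+$ bottom. Suppose that $X$ fills a layer and a subspace $Y\subseteq X$ does not. Then some element of $X$ lies in the top but not in $Y+$ bottom. Such elements, taken from different layers, are independent modulo $Y$, as one sees by looking at the latest layer in a relation. Therefore
\begin{equation}\label{eq:fill}
\dim (X/Y)\ \ge\ \text{the number of layers filled by $X$ but not by $Y$.}
\end{equation}
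Taking $Y=0$ shows that $U$ fills only finitely many layers.

Fix $j\le n$ and $k\le\ell$. Since $B_jc_k\in U$, the space $U$ fills $(j,j,k)$. Let $m$ be largest such that $U$ fills $(m,j,k)$. Left multiplication by $R_1$ carries the top of $(m,j,k)$ onto the top of $(m+1,j,k)$, and the bottom into the bottom. So $R_1U$ fills $(m+1,j,k)$, while $U$ does not. There are $(n+1)(\ell+1)$ pairs $(j,k)$, and (\ref{eq:fill}) completes the proof. \qed

\vskip 2mm
The theorems now follow.

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm:iso}.} We may assume that $W\ne0$. Let $n\ge 0$ be any integer with $n\,\partial W<\dim W$, that is, with $n\dim SW<(n+1)\dim W$. The linear map
\[ (W_L)^{\oplus(n+1)}\to\big((SW)_L\big)^{\oplus n},\qquad (w_0,\ldots,w_n)\mapsto(w_j-b_jw_{j-1})_{1\le j\le n}\]
then has a nonzero kernel. So there is $u\neq0$ with $B_ju\in W_L$ for $0\le j\le n$.

After scaling by an element of $L$, we may regard $u$ as a polynomial in $Q[t]$. Let $u_0\in Q$ be its leading coefficient in lexicographic order. By Lemma \ref{lem:rank} there are $v_0,\ldots,v_\ell\in V^\ell$ with the $u_0v_k$ left independent over $D$. The elements $c_k=uv_k$ are then left independent over $R\subseteq D_L$. Indeed, a nontrivial relation can be scaled to have coefficients in $D[t]$, and its leading term is a nontrivial relation among the $u_0v_k$.

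All the $B_jc_k$ with $j\le n$ lie in $(WV^\ell)_L$, so Lemma \ref{lem:exit} gives
\[\partial(WV^\ell)\ \ge\ (n+1)(\ell+1).\]
In particular there is a largest admissible $n$. For this $n$ we have $(n+1)\,\partial W\ge\dim W$, and the theorem follows. \qed

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm:main}.} Suppose that $Q(A)$ has infinite left dimension over $D$. As $\GK(D)>1$, there is a subframe $S$ of $D$ such that $\dim S^m$ is not $O(m)$. Choose a nonzero $a\in A$ with $Sa\subseteq A$, and a subframe $V\supseteq Sa$ that generates $A$. Write $N_r=\dim V^r$.

The space $aV^r$ has dimension $N_r$ and $SaV^r\subseteq V^{r+1}$, so $\partial(aV^r)\le N_{r+1}-N_r$. Theorem \ref{thm:iso} with $W=aV^r$ gives
\[ (N_{r+1}-N_r)(N_{r+\ell+1}-N_{r+\ell})\ \ge\ (\ell+1)N_r.\]
Summing over $0\le\ell<r$, we obtain
\[ (N_{r+1}-N_r)\,N_{2r}\ \ge\ \tfrac12r^2N_r.\]
Since $\GK(A)<3$, we have $N_r=o(r^3)$. For large $r$ it follows that $N_{2r}\le r^3/6$, and hence that $N_{r+1}\ge(1+3/r)N_r$. This says that the positive sequence
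\[\frac{N_r}{r(r+1)(r+2)}\]
is eventually nondecreasing, which contradicts $N_r=o(r^3)$. \qed

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm:chain}.} Suppose that $m\ge3$, and let subframes $S_1$ and $S_2$ generate $D_1$ and $D_2$ as division algebras. By Lemma \ref{lem:rank}, there are $x_0,\ldots,x_n\in S_1^n$ independent over $K$ and $y_0,\ldots,y_n\in S_2^n$ left independent over $D_1$. The products $x_iy_j$ are then $(n+1)^2$ independent elements of $(S_1+S_2)^{2n}$, so $\GK(D_2)\ge2$. By Theorem \ref{thm:main}, $Q(A)$ has finite left dimension over $D_2$. But its subspace $D_3$ does not. \qed

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{thm:closed}.} Let $Q(A)$ have infinite left dimension over $D$. The proof of Theorem \ref{thm:main} used only the inequality $\GK(D)>1$, so $\GK(D)\le1$. Let $C$ be a finitely generated subalgebra of $D$. Either $C$ is finite dimensional, and so equals $K$, or $\GK(C)=1$. A finitely generated prime algebra of GK dimension $1$ is a finite module over its centre \cite{SW}. In the second case, therefore, $Q(C)$ is finite dimensional over a central subfield of transcendence degree $1$ over $K$. By Tsen's theorem such a division algebra is commutative. Thus $D$ is commutative.

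A subfield $F$ of transcendence degree at least $2$ has $\GK(F)\ge2$. By Theorem \ref{thm:main}, right multiplication embeds $Q(A)^{\rm op}$ in a matrix ring over $F$. So $Q(A)$ satisfies a polynomial identity, and by Kaplansky's theorem it is finite dimensional over its centre. \qed

\section{Concluding remarks}
Lemma \ref{lem:flag} holds for a subframe $S$ of any algebra, with the same proof. It shows that either $\dim S^m=O(m)$ or $\dim (S^m/S^{m-1})\ge m+1$ for all $m\ge1$. This recovers Bergman's gap theorem.

When $\ell=0$, the proof of Theorem \ref{thm:iso} needs only the absence of zero divisors. So if $S$ is a subframe of any domain and $\dim S^m$ is not $O(m)$, then
\begin{equation}\label{eq:sqrt}
\dim SW-\dim W\ \ge\ (\dim W)^{1/2}
\end{equation}
for all finite dimensional subspaces $W$. Thus a domain of GK dimension greater than $1$ has lower transcendence degree at least $2$, in the sense of Zhang \cite{Z}. We have not found (\ref{eq:sqrt}) or Theorem \ref{thm:iso} in the literature.

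Faster growth of $S$ does not improve the exponent in (\ref{eq:sqrt}). Among the fractions of the Weyl algebra in characteristic zero, $S$ can generate a free algebra \cite{ML}, while the spaces $aV^r$ have quadratic dimension and linear boundary. For this reason the method does not reach Conjecture \ref{conj} for longer chains.

\end{document}
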